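# Stable synchronized chaos in semiconductor laser rings and networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical semiconductor lasers coupled with delay through an arbitrary strongly connected network. We prove that the Lang–Kobayashi equations have an asymptotically stable chaotic set with exactly $d$ zero-lag clusters, where $d$ is the greatest common divisor of the loop lengths. The result holds for slow carriers, in windows of pump and phase near the threshold of the network, under two explicit inequalities involving the linewidth enhancement factor $\alpha$ and the coupling spectrum. For three lasers it gives identically synchronized chaos in the bidirectional ring when $\alpha>1.06$, and chaos with an explicit lag in the unidirectional ring when $\alpha>3.65$. The proof uses no numerical integration.

## I. Introduction

The use of chaotic lasers as carriers of messages [1] has made the synchronization of delay-coupled semiconductor lasers a widely studied problem [2]. Buldú, Torrent and García-Ojalvo [3] simulated three lasers without feedback, coupled in a ring. With unidirectional coupling they found chaos, synchronized imperfectly and with a lag. With bidirectional coupling they found chaos synchronized at zero lag.

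Later work treated longer rings [4] and general networks. For long delays, the stability of synchronization has been related to the second eigenvalue of the coupling matrix [5–7]. Kanter *et al.* [8] found that the number of zero-lag clusters is the greatest common divisor of the loop lengths. This rule has been observed in laser networks [9] and analyzed with master stability functions [10]. For chaotic lasers, these analyses take the trajectory as given and compute its exponents numerically. Their analytical counterparts concern Bernoulli maps [6], or steady and periodic states [5,11]. Recent work on three chaotic lasers is still experimental and numerical [12]. Even proving chaos in a given delay equation is difficult: the Mackey–Glass equation was settled only recently, with computer assistance [13].

In the present paper we prove the existence of chaos, its stability and its cluster pattern together, for the full Lang–Kobayashi equations [14] on any strongly connected network. We know of no earlier published proof of such a statement, even for the two rings of [3].

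We work near a point where a mode and an antimode have equal threshold. Such points, and the beating solutions near them, are known for a single laser with feedback [15,16], and reductions to a few modes were justified in [17]. We show that the envelope of the beat obeys a third-order equation that is the same for all networks. We then construct a chaotic trapping region for it, using Melnikov theory for slowly varying oscillators [18], a separatrix map [19] and the rescaling of homoclinic tangencies [20,21].

## II. The network configuration

We consider $M$ lasers described by the rate equations of [3], without noise or gain saturation:

$$
\frac{dE_m}{dt}=\tfrac12(1+i\alpha)(G_m-\gamma)E_m+\kappa_ce^{i\varphi}\sum_lA_{ml}E_l(t-\tau),\qquad
\frac{dN_m}{dt}=\frac Ie-\gamma_eN_m-G_m|E_m|^2 ,
$$

with $G_m=g(N_m-N_0)$. Measuring time in units of $\tau$, setting $n_m=\tau(G_m-\gamma)/2$ and rescaling the fields, we obtain

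$$
\dot E_m=(1+i\alpha)n_mE_m+\kappa e^{i\varphi}\sum_lA_{ml}E_l(t-1),\qquad
\dot n_m=\Gamma(p-n_m)-(H+n_m)|E_m|^2. \tag{1}
$$

Here $\kappa=\kappa_c\tau$, $\Gamma=\gamma_e\tau$, $H=\gamma\tau/2$ and $p=g\tau(I-I_{th})/(2e\gamma_e)$. The phase space is $C([-1,0],\mathbb C^M)\times\mathbb R^M$.

The matrix $A$ is nonnegative and irreducible, and its rows sum to 1. Self-feedback is not required. Let $d$ be the greatest common divisor of the loop lengths. The lasers split into $d$ classes $\nu(m)\in\mathbb Z_d$, with $\nu(m)=\nu(l)+1$ whenever $A_{ml}>0$.

By the Perron–Frobenius theorem, the eigenvalues of $A$ of modulus one are the $d$-th roots of unity, and they are simple. Their eigenvectors span the space $\mathcal V$ of vectors that are constant on classes. Let $\rho<1$ be the largest modulus of the other eigenvalues, with $\rho=0$ if there are none.

We parametrize the coupling strength by an angle $0<\theta<\pi/d$:

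$$
\omega=\pi/d-\theta,\qquad \kappa=\omega/\sin\theta .
$$

**Theorem.** *Suppose that $H>\kappa\cos\theta$ and*

$$
\cos\theta>\rho,\qquad \alpha>\cot\theta+\frac1{\pi/d-\theta}. \tag{2}
$$

*For every sufficiently small $\Gamma>0$ there is a nonempty open set of pumps and phases $(p,\varphi)$ for which (1) has a compact invariant set $\mathcal A$ with the following properties.*

*(a) $\mathcal A$ is asymptotically stable in the full phase space.*

*(b) $\mathcal A$ has positive topological entropy. It is generated by a trapping region of a Poincaré map $\mathcal P$, on which a continuous observable $Y$ satisfies $|Y\circ\mathcal P-(1.9-Y^2)|<0.02$. On a compact subset of $\mathcal A$, $\mathcal P^2$ is semiconjugate to the full one-sided shift on two symbols.*

*(c) On $\mathcal A$, lasers of the same class have identical fields and carriers. For every solution starting near $\mathcal A$, their differences are $O(e^{-\Gamma t/2})$.*

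*(d) On $\mathcal A$, the intensities are of order $\Gamma^{3/2}$, and the intensity difference between any two classes oscillates with an amplitude of that order. If laser $l$ injects into laser $m$, then*

$$
|E_m(t)|^2=|E_l(t-\ell)|^2+O(\Gamma^3),\qquad \ell=\frac1{1-d\theta/\pi}.
$$

Every network satisfies (2) for some $\theta$ once $\alpha$ is large enough. The next three sections prove the theorem.

## III. Two-mode dynamics

Put $n_*=-\kappa\cos\theta$, $n_m=n_*+x_m$ and $\varphi=\alpha n_*+\pi/d+\psi$, and replace $E$ by $e^{i\alpha n_*t}E/\sqrt{H+n_*}$. This is harmless, because all sets below are invariant under a common phase rotation. With $L=\kappa e^{i\pi/d}A$, Eqs. (1) become

$$
\begin{aligned}
\dot E&=n_*E+LE(t-1)+F,\qquad F_m=(1+i\alpha)x_mE_m+(e^{i\psi}-1)\big(LE(t-1)\big)_m,\\
\dot x_m&=P-\Gamma x_m-(1+\beta x_m)|E_m|^2,
\end{aligned}\tag{3}
$$

where $P=\Gamma(p-n_*)$ and $\beta=1/(H+n_*)$.

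**Lemma 1.** *For $F=0$, the only characteristic roots of the field equation with $\operatorname{Re}\lambda\ge0$ are $\pm i\omega$, and they are simple.*

*Proof.* The roots solve $\lambda+\kappa\cos\theta=\kappa\sigma e^{i\pi/d}e^{-\lambda}$, with $\sigma$ an eigenvalue of $A$. Let $\operatorname{Re}\lambda\ge0$. The left side has real part at least $\kappa\cos\theta$ and modulus at most $\kappa|\sigma|$. This excludes $|\sigma|\le\rho$. For $|\sigma|=1$ it gives $|\arg(\lambda+\kappa\cos\theta)|\le\theta$ and $|\operatorname{Im}\lambda|\le\omega$.

The sum $\arg(\lambda+\kappa\cos\theta)+\operatorname{Im}\lambda$ must be an odd multiple of $\pi/d=\theta+\omega$, so both bounds are equalities. This leaves $\lambda=i\omega$ with $\sigma=1$, and $\lambda=-i\omega$ with $\sigma=e^{-2\pi i/d}$. Both are roots. They are simple because the derivatives of the characteristic functions are $D_\pm=1+\kappa e^{\pm i\theta}\ne0$. ∎

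The corresponding eigenvectors are $\mathbf 1=(1,\dots,1)$ and $\zeta$, with $\zeta_m=e^{2\pi i\nu(m)/d}$. Let $q$ be the probability vector with $qA=q$, and put $\Lambda_+v=\sum q_mv_m$ and $\Lambda_-v=\sum q_m\bar\zeta_mv_m$. The mode amplitudes are

$$
Z_\pm(t)=D_\pm^{-1}\Lambda_\pm\Big[E(t)+\kappa e^{\pm i\pi/d}\int_{t-1}^te^{\pm i\omega(t-1-t')}E(t')\,dt'\Big].
$$

We write the history as $E(t+t')=Z_+(t)e^{i\omega t'}\mathbf 1+Z_-(t)e^{-i\omega t'}\zeta+W_t(t')$, $-1\le t'\le0$. Lemma 1 and the spectral decomposition of the variation-of-constants formula [22, Ch. 7] give, for some constant $C$,

$$
\dot Z_\pm=\pm i\omega Z_\pm+D_\pm^{-1}\Lambda_\pm F,\qquad
\|W_t\|\le Ce^{-t/C}\|W_0\|+C\sup_{[0,t]}|F|. \tag{4}
$$

Write $(1+i\alpha)/D_\pm=c_\pm+ib_\pm$. Then

$$
c_\pm=\frac{1+\kappa\cos\theta\pm\alpha\omega}{|D_+|^2}.
$$

The second condition in (2) says exactly that $c_-<0<c_+$, so the second mode is an antimode. Note also that $c_++c_->0$. We will use the constants

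$$
c=c_+-c_-,\qquad
S=\frac1{2\omega}\Big(\frac{b_+}{c_+}-\frac{b_-}{c_-}\Big)=-\frac{(1+\alpha^2)(1+\kappa\cos\theta)}{|D_+|^4c_+c_-}>0,
$$

$$
r_\pm=\frac1{c_\pm}\operatorname{Re}\frac{i\kappa e^{\pm i\theta}}{D_\pm}=\mp\frac{\omega}{|D_+|^2c_\pm},\qquad r_+-r_->0 .
$$

Let $\mu>0$ and $y_0$ be given. We now tune the lasers so that their envelope obeys

$$
y'=V,\qquad V'=y^2-J-\tfrac52\mu V,\qquad J'=\mu(y-y_0), \tag{5}
$$

where primes refer to the slow time $s=\varepsilon^2t$. For $y_0=0$ this system has the form of Sprott's jerk equation [23]. Set

$$
\Gamma=\tfrac52\mu\varepsilon^2,\qquad k=\frac{\sqrt{S/\mu}}{c},\qquad I^0_\pm=\frac{\varepsilon^3}{2kc|c_\pm|},
$$

and define $\psi$, $X^0$ and $P$, all $O(\varepsilon^3)$, by

$$
\begin{aligned}
(r_+-r_-)\psi&=\frac1{2\omega}\Big(\frac{b_+}{c_+}I^0_-+\frac{b_-}{c_-}I^0_+\Big)+\frac{S\varepsilon^4y_0}{c},\\
X^0&=\frac{b_+I_-^0}{2\omega c_+}-r_+\psi,\qquad P=I_+^0+I_-^0+\Gamma X^0 .
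\end{aligned}\tag{6}
$$

The mode intensities, the beat and the carriers with the beat removed are

$$
I_\pm=|Z_\pm|^2=I^0_\pm e^{2c_\pm u_\pm},\qquad B=Z_+\bar Z_-,\qquad
X_m=x_m+2\operatorname{Re}\frac{B\bar\zeta_m}{\Gamma+2i\omega},\qquad X=\sum q_mX_m .
$$

The envelope variables of a state are defined by

$$
u_+=-k\varepsilon y,\qquad u_+-u_-=-ck^2\varepsilon^2J,\qquad X=X^0-k\varepsilon^3V .
$$

We call a state *admissible* if $\|W\|\le\varepsilon^4$ and $|X_m-X|\le\varepsilon^3$ for all $m$.

**Lemma 2.** *Suppose that the solutions of (5) from a compact set $Q$ exist for $0\le s\le T$. Take a solution of (3) from an admissible state with $(y,V,J)\in Q$. For small $\varepsilon$, uniformly on $0\le s\le T$:*

1. *$(y,V,J)$ is within $O(\varepsilon^{1/2})$ of the solution of (5) with the same initial point.*
2. *The equation for $V'$ holds pointwise up to $O(\varepsilon^{1/2})$.*
3. *$\|W_t\|\le Ce^{-t/C}\varepsilon^4+O(\varepsilon^{9/2})$ and $|X_m-X|\le e^{-\Gamma t}\varepsilon^3+O(\varepsilon^{7/2})$.*

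*The same holds if $P$ and $\psi$ differ from (6) by at most $\varepsilon^6$.*

*Proof.* We argue by continuity. Assume that, up to the present time, $(y,V,J)$ has stayed within distance 1 of the solution of (5), with $|X_m-X|\le2\varepsilon^3$ and $\|W\|\le(C+1)\varepsilon^4$. Then $|Z_\pm|\asymp\varepsilon^{3/2}$, $x=O(\varepsilon^3)$ and $F=O(\varepsilon^{9/2})$. Equation (4) gives the stated bound on $W$, together with

$$
\dot B=2i\omega B+O(\varepsilon^6),\qquad \dot I_\pm=O(\varepsilon^6),\qquad
|E_m|^2=I_++I_-+2\operatorname{Re}(B\bar\zeta_m)+O(\varepsilon^{3/2}\|W_t\|). \tag{7}
$$

The definition of $X_m$ cancels the beat term in the carrier equation, leaving

$$
\dot X_m=P-\Gamma X_m-I_+-I_-+O(\varepsilon^{11/2}). \tag{8}
$$

Subtracting the average of (8) gives the bound on $X_m-X$. Since $2c_\pm I_\pm^0=\pm\varepsilon^3/(kc)$, expansion of the exponentials gives

$$
I_\pm=I_\pm^0\mp\varepsilon^4y/c+O(\varepsilon^5),\qquad
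I_++I_-=I_+^0+I_-^0+k\varepsilon^5(y^2-J)+O(\varepsilon^6). \tag{9}
$$

Equations (6), (8) and (9) prove statement 2, and show that $\dot X_m=O(\varepsilon^5)$.

Next, (4) gives

$$
\frac{\dot Z_+}{Z_+}=i\omega+\frac{1+i\alpha}{D_+}\sum_mq_mx_m\Big(1+\zeta_m\frac{Z_-}{Z_+}\Big)
+\frac{i\psi\kappa}{D_+}\Big(e^{i\theta}+e^{-i\theta}(\Lambda_+\zeta)\frac{Z_-}{Z_+}\Big)+O(\varepsilon^{11/2}).
$$

The equation for $Z_-$ follows by exchanging the subscripts $\pm$ and replacing $\omega,\theta,\zeta_m,\Lambda_+\zeta$ by $-\omega,-\theta,\bar\zeta_m,\Lambda_-\mathbf 1$. Into both equations we substitute

$$
x_m=X_m+\frac{i}{2\omega}(B\bar\zeta_m-\bar B\zeta_m)+O(\varepsilon^5).
$$

The non-rotating part of the sum over $m$ is $X+iI_-/2\omega$ for $Z_+$, and $X-iI_+/2\omega$ for $Z_-$. This is the asymmetric gain of Bogatov *et al.* [24], and it does not depend on the network. Taking real parts,

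$$
\dot u_\pm=X\mp\frac{b_\pm}{c_\pm}\frac{I_\mp}{2\omega}+r_\pm\psi+\Theta_\pm+O(\varepsilon^5). \tag{10}
$$

Here $\Theta_\pm$ is a finite sum of real parts of terms $\Omega=O(\varepsilon^3)$ that satisfy $\dot\Omega=2in\omega\Omega+O(\varepsilon^5)$ with $n\in\{\pm1,\pm2\}$. Integrating this relation shows that $\int\Theta_\pm\,dt=O(\varepsilon^3)$ over any interval of length at most $T/\varepsilon^2$.

With (6) and (9), Eq. (10) becomes

$$
\dot u_+=-k\varepsilon^3V+\Theta_++O(\varepsilon^4),\qquad
\dot u_+-\dot u_-=-\frac{S\varepsilon^4}{c}(y-y_0)+\Theta_+-\Theta_-+O(\varepsilon^5).
$$

Since $S/(ck)^2=\mu$, the first and third equations of (5) hold in integral form with error $O(\varepsilon)$. Gronwall's inequality now gives statement 1. All three assumed bounds have been improved, so they persist up to $s=T$. Changes of size $\varepsilon^6$ in $P$ and $\psi$ are absorbed by the remainders. ∎

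## IV. Chaotic dynamics

We now look for a chaotic trapping region of (5). Let $\Sigma=\{V=0,\ y<-1\}$ and $\Phi(Y)=1.9-Y^2$.

**Proposition 3.** *There are $\mu>0$, $y_0$, an integer $N$ and a closed curvilinear rectangle $Q\subset\Sigma$, with coordinates $|Y_1|\le1$, $|Y|\le1.95$, with the following property. Every orbit of (5) from $Q$ returns transversally to $\Sigma$ at least $N$ times, and the $N$-th return is within $0.01$ of $(0,\Phi(Y))$ in each coordinate.*

For $\mu=0$ the variable $J$ is constant. The saddle $y=\sqrt J$ then has the homoclinic loop

$$
y=\sqrt J\,\big[1-3\operatorname{sech}^2(J^{1/4}s/\sqrt2)\big].
$$

We first compute the return map near the loop with $J=1$.

**Lemma 4.** *Fix $r$ and a compact set of triples $(v,j,a)$ with $v>0$. For small $\mu$ there are a parametrization $y_0=y_0(a,\mu)$ and coordinates $(v,j)$ on a section near the saddle, in which the return map after one loop converges as $\mu\to0$ to*

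$$
\bar\jmath=j-\log v-a,\qquad \bar v=v+\bar\jmath . \tag{11}
$$

*The convergence is in $C^r$, jointly in $(v,j,a)$.*

*Proof.* The function $h=V^2/2+Jy-y^3/3-\frac23J^{3/2}$ vanishes on the loop and is negative inside it. It satisfies

$$
h'=\mu\big[-\tfrac52V^2+(y-\sqrt J)(y-y_0)\big].
$$

Along the unperturbed loop, the integrals of $\sqrt J-y$, $(\sqrt J-y)^2$ and $V^2$ are $6\sqrt2J^{1/4}$, $12\sqrt2J^{3/4}$ and $\frac{24}5\sqrt2J^{5/4}$. The integral of the bracket is therefore

$$
\mathcal M(J,y_0)=6\sqrt2\,J^{1/4}\big(\sqrt J+y_0-2J\big).
$$

*Local coordinates.* We work near $(y,V,J)=(1,0,1)$ and $(\mu,y_0)=(0,1)$. By the Morse lemma we may write $h=-\xi\eta$, with the loop leaving along $\xi>0$ and returning along $\eta>0$. By Fenichel's theorem [25], the stable and unstable manifolds of the curve of saddles persist as locally invariant manifolds. They have any prescribed finite smoothness, jointly in the parameters. An $O(\mu)$ change of $(\xi,\eta)$ turns them into $\xi=0$ and $\eta=0$.

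After dividing the vector field by a positive function, we have $\xi'=\xi$, $\eta'=-\eta(1+\mu R_1)$ and $J'=\mu R_0$. Here and below the $R_i$ are smooth functions. At $\mu=0$, the value of $R_0$ at $\xi=\eta=0$ is

$$
\chi(J,y_0)=\frac{\sqrt J-y_0}{\sqrt2\,J^{1/4}} .
$$

With $R_0$ evaluated at $\mu=0$, put

$$
z=J-\mu\int_0^\xi\frac{R_0(\xi_1,0,J)-\chi}{\xi_1}\,d\xi_1+\mu\int_0^\eta\frac{R_0(0,\eta_1,J)-\chi}{\eta_1}\,d\eta_1 .
$$

The system becomes

$$
\xi'=\xi,\qquad \eta'=-\eta(1+\mu R_1),\qquad z'=\mu\big[\chi(z,y_0)+\xi\eta R_2+\mu R_3\big]. \tag{12}
$$

*Passage along the loop.* Fix a small $\delta>0$. On the sections $\eta=\delta$ and $\xi=\delta$ we use the coordinates $w=\xi\eta$ and $z$. The map along the loop, from $\xi=\delta$ to $\eta=\delta$, is smooth in all variables and is the identity for $\mu=0$. Hence it has the form

$$
\bar w=\tilde w+\mu\big[\Psi_1(\tilde z)+\tilde wR_4\big],\qquad
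\bar z=\tilde z+\mu\big[\Psi_2(\tilde z)+\tilde wR_5\big], \tag{13}
$$

where $\Psi_1$ and $\Psi_2$ depend smoothly on $(\mu,y_0)$.

The $O(\mu)$ difference between $w$ and $-h$ takes the same value at the two ends of the loop, which are the same saddle. Also, $w$ vanishes on the two local pieces of the loop. Thus $\Psi_1=-\mathcal M$ at $\mu=0$. The same argument applies to $z-J$ when $z=y_0=1$, because $\chi=0$ there. At that point it gives $\Psi_2=\int(y-1)\,ds=-6\sqrt2$.

It follows that $\Psi_1$ has a simple zero $z_0(\mu,y_0)$ near 1. The quantities $K_1=\partial_z\Psi_1(z_0)$ and $K_2=-\Psi_2(z_0)$ are close to $9\sqrt2$ and $6\sqrt2$.

*Scaling.* Put $\chi_0=\chi(z_0,y_0)$. At $\mu=0$ we have $y_0=2z_0-\sqrt{z_0}$ and $\chi_0=\sqrt2z_0^{1/4}(1-\sqrt{z_0})$. So $\chi_0$ can replace $y_0$ as the parameter. Define

$$
a=K_2/\chi_0+\log\big(\mu^2\chi_0K_1/\delta^2\big).
$$

On the interval $2\sqrt2\le\chi_0|\log\mu|\le6\sqrt2$, the function $a$ decreases from about $|\log\mu|$ to about $-|\log\mu|$, with $\partial a/\partial\chi_0\asymp-|\log\mu|^2$. We can therefore take $a$ as the parameter. On the section $\eta=\delta$ set

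$$
w=\mu^2\chi_0K_1v,\qquad z=z_0-\mu K_2+\mu\chi_0j .
$$

We write $\tilde O(\mu^n)$ for a function which, with its derivatives up to order $r$ in $(v,j,a)$, is bounded by $\mu^n$ times a power of $|\log\mu|$.

*Passage near the saddle.* By (12), this passage takes exactly the time

$$
T_0=\log(\delta^2/w)=K_2/\chi_0-a-\log v .
$$

Write the time as $T_0t_1$, with $0\le t_1\le1$. Then $\xi=\delta e^{-T_0(1-t_1)}$ and $\eta=\delta e^{-T_0t_1+\varrho}$, where $\varrho(0)=0$ and

$$
\frac{d\varrho}{dt_1}=-\mu T_0R_1,\qquad
\frac{dz}{dt_1}=\mu T_0\big[\chi(z,y_0)+\delta^2e^{-T_0+\varrho}R_2+\mu R_3\big].
$$

The right sides, and their derivatives in $(\varrho,z,T_0,y_0)$, are $O(\mu T_0)$. The variational equations on $[0,1]$ then give $\varrho=\tilde O(\mu)$ and $z-z_0=\tilde O(\mu)$ throughout the passage. Since $e^{-T_0}=\tilde O(\mu^2)$, the exit point is

$$
\tilde w=w+\tilde O(\mu^3),\qquad
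\tilde z=z+\mu\chi_0T_0+\tilde O(\mu^2)=z_0+\mu\chi_0(j-a-\log v)+\tilde O(\mu^2).
$$

Inserting this in (13) gives (11) with errors $\tilde O(\mu)$. ∎

Along an orbit, (11) is the reversible, area-preserving recurrence

$$
v_{n+1}+v_{n-1}=f(v_n),\qquad f(v)=2v-\log v-a. \tag{14}
$$

We analyze it by a contraction on sequences, as in the anti-integrable method [26].

**Lemma 5.** *For some $a\in(1.6,1.8)$, the map (11) has a hyperbolic orbit of period three with a quadratic homoclinic tangency. The tangency splits with nonzero speed as $a$ varies.*

*Proof.* Allow complex $a$ and $v_1$, with $|a-1.7|<0.2$ and $\operatorname{Re}v_1>0$. We look for $(v_n)_{n\le0}$ with *small* entries $|v_n|\le0.03$ for $3\mid n$, and *large* entries $|v_n-2.7|\le0.5$ otherwise. The large entries come in adjacent pairs. For a large index $n$, let $n'$ be its partner and $n^*$ its small neighbor. Equations (14) for $n\le0$ are solved by any fixed point of

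$$
\begin{aligned}
v_n&=\exp(2v_n-a-v_{n-1}-v_{n+1}) &&\text{(small)},\\
v_n&=a+\tfrac13\big(2\log v_n+\log v_{n'}+2v_{n^*}+v_{(n')^*}\big) &&\text{(large)}.
\end{aligned}
$$

The first right side has modulus at most $e^{0.06-1.5-2.2}<0.03$. The second differs from $2.7$ by at most

$$
|a+\log2.7-2.7|+\log(2.7/2.2)+0.03<0.45 .
$$

So the set of sequences is mapped into itself. Use the supremum norm, with weight 4 on the small entries. The Lipschitz constants of the two rows are at most $4(0.03)(\frac12+2)=0.3$ and $\frac1{2.2}+\frac14<\frac34$. There is thus a unique fixed point. It is holomorphic in $(v_1,a)$, and it is real and positive for real data. We write $v_0=U(v_1,a)$, so that $|U|\le0.03$.

Now let the data be real. The same contraction on bi-infinite sequences has a unique fixed point. By uniqueness it is even and 3-periodic, of the form $(v_S,v_L,v_L)$. Its monodromy matrix has determinant 1 and trace

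$$
f'(v_S)\big(f'(v_L)^2-1\big)-2f'(v_L).
$$

Since $f'(v_S)<0$ and $f'(v_L)>1.5$, the trace is less than $-2$. The orbit is hyperbolic.

For $n<0$, the weighted difference between $v_n$ and this periodic sequence is at most $\frac34$ of the largest such difference at indices within distance 2 of $n$. It therefore decays exponentially as $n\to-\infty$, uniformly in $v_1$. Hence $(v_0,v_1)=(U(v,a),v)$, for $0.4\le v\le0.7$, is an arc of the unstable manifold of the orbit.

The image of this arc is $(v_1,v_2)=(v,f(v)-U(v,a))$. By reversibility, $(v_1,v_2)=(v,U(v,a))$ is an arc of the stable manifold. The gap between these two arcs is

$$
\Delta(v,a)=2v-\log v-a-2U(v,a).
$$

For $0.4\le v\le0.7$ and $1.6\le a\le1.8$, Cauchy's estimates give $|U_v|\le0.075$, $|U_{vv}|\le0.375$ and $|U_a|\le0.3$. Consequently

$$
\Delta_{vv}>1,\qquad \Delta_a\le-0.4,\qquad \Delta_v(0.4,a)<0<\Delta_v(0.7,a).
$$

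So $\Delta$ has a nondegenerate interior minimum in $v$. The minimum value lies between $1+\log2-a-0.06$ and $1+\log 2-a$. It is positive at $a=1.6$ and negative at $a=1.8$, so it crosses zero, and does so with nonzero speed. ∎

*Proof of Proposition 3.* We use the rescaling lemma of Gonchenko, Shilnikov and Turaev [21]; an earlier version, which assumes linearizability, is in [20, §3.4]. It concerns a sufficiently smooth one-parameter family of surface diffeomorphisms with a saddle periodic orbit whose multipliers have product less than 1 in modulus. Suppose the orbit has a quadratic homoclinic tangency that splits with nonzero speed, and let $b$ be any real number. Then, for a sequence of parameters converging to the tangency, suitably rescaled return maps along the homoclinic orbit converge uniformly on compact sets to $(Y_1,Y)\mapsto(0,b-Y^2)$.

The periodic and homoclinic orbits of Lemma 5 lie in a compact subset of $v>0$. The tangency is a solution of $\Delta=\Delta_v=0$ with $\Delta_a\Delta_{vv}\ne0$. Compact arcs of stable and unstable manifolds, with their derivatives, depend continuously on the family. By Lemma 4 with $r$ large, the tangency therefore persists in (5) for every small $\mu>0$. Fix such a $\mu$.

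The divergence of (5) is $-5\mu/2$, so the product of the multipliers lies in $(0,1)$. The rescaling lemma with $b=1.9$ provides $y_0$ and the rectangle. All the orbits involved stay near the loop with $J=1$. That loop meets $\Sigma$ only at $y=-2$, where $V'=3$. Transporting the rectangle to $\Sigma$ along the flow completes the proof. ∎

## V. Synchronization

We can now prove the theorem. Take $\mu$, $y_0$, $N$ and $Q$ from Proposition 3. Let $\Gamma$ be small, and define $\varepsilon$ by $\Gamma=\frac52\mu\varepsilon^2$. Let $P$ and $\psi$ differ from (6) by less than $\varepsilon^6$. This defines an open set of $(p,\varphi)$.

**Stability.** Let $\mathcal Q$ be the closed, bounded set of admissible states with $(y,V,J)\in Q$. By statements 1 and 2 of Lemma 2, a solution from $\mathcal Q$ crosses $\Sigma$ transversally once near each crossing of the corresponding orbit of (5), and nowhere else. Its $N$-th return defines a continuous map $\mathcal P$ on $\mathcal Q$. For small $\varepsilon$, the image is within $0.02$ of $(0,\Phi(Y))$.

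Now $\Phi$ maps $[-1.95,1.95]$ into $[-1.9025,1.9]$. Statement 3 restores admissibility, with a margin, at the return time. Hence the closure of $\mathcal P(\mathcal Q)$ lies in the interior of $\mathcal Q$, relative to the section. This closure is compact by the Arzelà–Ascoli theorem, since the return time exceeds the delay. Therefore

$$
\mathcal K=\bigcap_{n\ge1}\overline{\mathcal P^n(\mathcal Q)}
$$

is compact, invariant and attracts $\mathcal Q$ uniformly. Let $\mathcal A$ be the union of the trajectories through $\mathcal K$. By continuity and transversality, every state near $\mathcal A$ reaches $\mathcal Q$ near $\mathcal K$ within a bounded time. This proves (a).

**Chaos.** Let $\mathcal J_0=[-1.3,-0.1]$ and $\mathcal J_1=[0.1,1.3]$. We have

$$
\Phi(\Phi(\pm0.1))<-1.6,\qquad \Phi(\Phi(\pm1.3))>1.8,\qquad |Y\circ\mathcal P^2-\Phi(\Phi(Y))|<0.1 .
$$

So any path in $\mathcal Q$ along which $Y$ crosses $\mathcal J_0$ or $\mathcal J_1$ is mapped by $\mathcal P^2$ to a path along which $Y$ crosses both. A first path crossing both is obtained by taking $W=0$, $X_m=X$ and $Y_1=0$. Passing to nested subpaths realizes every finite itinerary in $\{\mathcal J_0,\mathcal J_1\}$.

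Adding arbitrarily long prefixes and using compactness realizes every infinite itinerary by a point of $\mathcal K$. The points of $\mathcal K$ whose even iterates all have $Y\in\mathcal J_0\cup\mathcal J_1$ form a compact set. The itinerary map is continuous on this set and is the required semiconjugacy. Finally, $\mathcal P$ is an iterate of the first return to a section that all trajectories in $\mathcal A$ cross transversally at bounded intervals. The semiflow on $\mathcal A$ therefore has positive entropy too. This proves (b).

**Zero-lag clusters.** Let $\Pi$ be the spectral projection of $A$ onto the eigenvalues inside the unit circle. It is real, and its kernel is $\mathcal V$. Choose $\rho<\rho'<\cos\theta$, and a norm on the range of $\Pi$ in which $|Av|\le\rho'|v|$. Put $\hat E=\Pi E$ and $\hat x=\Pi x$.

The space $\mathcal V$ is closed under conjugation and componentwise products. Hence the projected nonlinear terms of (3) vanish when $\hat E=\hat x=0$. Every solution from $\mathcal Q$ has $E=O(\varepsilon^{3/2})$ and $x=O(\varepsilon^3)$ for all $t\ge0$. The upper right derivatives thus satisfy

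$$
\begin{aligned}
D^+|\hat E|&\le-\kappa\cos\theta\,|\hat E|+\kappa\rho'|\hat E(t-1)|+O(\varepsilon^3)|\hat E|+O(\varepsilon^{3/2})|\hat x|,\\
D^+|\hat x|&\le-\Gamma|\hat x|+O(\varepsilon^{3/2})|\hat E|+O(\varepsilon^3)|\hat x| .
\end{aligned}
$$

Consider the functional

$$
\mathcal L=|\hat E|+\frac{|\hat x|}{\varepsilon}+\mathcal I,\qquad
\mathcal I=\kappa\rho'\int_{t-1}^te^{\Gamma(t'-t+1)/2}|\hat E(t')|\,dt' .
$$

Since $\Gamma\asymp\varepsilon^2$, for small $\varepsilon$ we obtain

$$
D^+\mathcal L\le-\big[\kappa(\cos\theta-\rho'e^{\Gamma/2})-O(\varepsilon^{1/2})\big]|\hat E|
-\big[\Gamma-O(\varepsilon^{5/2})\big]\frac{|\hat x|}{\varepsilon}-\frac\Gamma2\,\mathcal I\le-\frac\Gamma2\mathcal L .
$$

Differences within a class therefore decay as claimed. Trajectories in $\mathcal A$ are bounded for all negative times, so $\mathcal L=0$ on them. This proves (c).

**The lag.** On $\mathcal A$, Eq. (4) applied from the distant past gives $W=O(\varepsilon^{9/2})$. Then (7) reads

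$$
|E_m|^2=I_++I_-+2\operatorname{Re}(B\bar\zeta_m)+O(\varepsilon^6).
$$

Here $B$ rotates with frequency $2\omega+O(\varepsilon^3)$, and $|B|\asymp\varepsilon^3\asymp\Gamma^{3/2}$. The ratio $I_+^0/I_-^0=|c_-|/c_+$ is less than 1, so each intensity stays of order $\varepsilon^3$. Different classes have different $\zeta_m$, so their intensity difference oscillates with an amplitude of that order.

Finally, $2\omega\ell=2\pi/d$. Equation (7) gives $B(t)=e^{2\pi i/d}B(t-\ell)+O(\varepsilon^6)$ and $I_\pm(t)=I_\pm(t-\ell)+O(\varepsilon^6)$. When $l$ injects into $m$ we have $\bar\zeta_m=e^{-2\pi i/d}\bar\zeta_l$, and (d) follows. ∎

## VI. Unidirectional and bidirectional rings

Let us apply the theorem to rings with equal couplings. For a bidirectional ring, the eigenvalues of $A$ are $\cos(2\pi n/M)$, and we take $\theta$ slightly below $\arccos\rho$. For a unidirectional ring they are the $M$-th roots of unity, and we take $\theta=\pi/2M$. Table I gives the resulting conditions.

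*Table I. Sufficient conditions for a stable chaotic set with $d$ clusters.*

| Ring | $d$ | $\rho$ | Lower bound on $\alpha$ | Sizes covered at $\alpha=4$ |
|---|---|---|---|---|
| Bidirectional, $M$ odd | 1 | $\cos\frac\pi M$ | $\cot\frac\pi M+\frac{M}{(M-1)\pi}$ | $3,5,\dots,11$ |
| Bidirectional, $M\ge6$ even | 2 | $\cos\frac{2\pi}M$ | $\cot\frac{2\pi}M+\frac{2M}{(M-4)\pi}$ | $6,8,\dots,20$ |
| Unidirectional | $M$ | 0 | $\cot\frac\pi{2M}+\frac{2M}\pi$ | $2,3$ |

For three bidirectionally coupled lasers the condition is

$$
\alpha>\frac1{\sqrt3}+\frac3{2\pi}\approx1.055 .
$$

At the value $\alpha=4$ used in [3], the inequalities (2) hold for every $2.42\le\kappa\le10.7$. The bound on $\mathcal L$ holds at all times along every trajectory near $\mathcal A$. It rules out episodes of desynchronization, which were identified in [3] as an obstacle to recovering a message. For odd bidirectional rings, the condition $\cos\theta>\rho$ in Lemma 1 cannot be relaxed. Indeed, $-\rho$ is an eigenvalue, and $\lambda+\kappa\cos\theta=\kappa\rho e^{-\lambda}$ has a positive root when $\cos\theta<\rho$.

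For three unidirectionally coupled lasers the condition is $\alpha>\sqrt3+6/\pi\approx3.642$, which also includes $\alpha=4$. No two lasers synchronize at zero lag on $\mathcal A$, but each reproduces its predecessor with the lag $\ell$. This lag exceeds the flight time and approaches it as $\theta\to0$. The chaotic modulation is visible above the lag error: the beat amplitude is proportional to $1-k\varepsilon(c_++c_-)y+O(\varepsilon^2)$, whereas the relative lag error is $O(\varepsilon^3)$.

## VII. Conclusions

We have proved that delayed coupling alone produces stable chaotic sets in semiconductor laser networks, with the number of zero-lag clusters given by the greatest common divisor of the loop lengths. The chaos and the synchronization patterns simulated in [3] for three lasers thus occur in the full rate equations. They extend to every strongly connected network with equal total injection, under the explicit conditions (2).

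The result has three limitations.

- **Parameter regime.** It is asymptotic in $\Gamma=\gamma_e\tau$, and the parameter windows are narrow. The pump is $p=-\kappa\cos\theta+O(\Gamma^{1/2})$, just above the threshold of the network and below that of a solitary laser. The long-delay parameter point simulated in [3] is not covered.
- **The bound on $\alpha$.** It is sufficient, and we do not claim that it is necessary.
- **The notion of chaos.** All solutions in the trapping region follow the quadratic map up to a small error, and $\mathcal A$ has positive entropy. We have not shown that typical solutions have a positive Lyapunov exponent, and $\mathcal A$ may contain small stable tori.
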